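\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bbA}{\mathbb{A}}
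\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\barqp}{\overline{\bbQ}_p}
\newcommand{\rb}{\overline{\rho}}

\title{Residually dihedral Galois representations and the irreducibility of a patched deformation ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Thorne's automorphy theorem for 2-dimensional Galois representations over a totally real field $F$ that are residually induced from a totally real quadratic subextension of $F(\zeta_p)$. The proof is a single Taylor--Wiles patching argument on a definite quaternion algebra, and needs no level-lowering.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to give a short proof of an automorphy theorem of Thorne \cite{Tho16}. The method of Wiles and Taylor--Wiles \cite{Wil95}, \cite{TW95} applies to a 2-dimensional $p$-adic representation $\rho$ of $G_F$ when $\rb|_{G_{F(\zeta_p)}}$ is irreducible. Thorne's theorem treats a case where this Taylor--Wiles hypothesis fails, and does so without assuming that $\rho$ is ordinary. Combined with work of Freitas, Le Hung and Siksek \cite{FLS15}, it has the following consequence.

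\begin{theorem}[{\cite[Theorem 1.1]{Tho16}}]\label{thm_curves}
An elliptic curve over a totally real field $F$ is modular, provided that $\sqrt{5} \notin F$ and that the curve admits no 5-isogeny over $F$.
\end{theorem}

Here is the theorem itself, which we prove in full.

\begin{theorem}[{\cite[Theorem 1.2]{Tho16}}]\label{thm_main}
Let $F$ be a totally real field, and let $p$ be a prime such that $F(\zeta_p)/F$ has a totally real quadratic subextension $K$. Let $\rho : G_F \to \GL_2(\barqp)$ be continuous, and assume that:
\begin{enumerate}
\item $\rho$ ramifies at only finitely many places;
\item $\rho$ is de Rham above $p$, with Hodge--Tate weights $\{0,1\}$ at every embedding $F \hookrightarrow \barqp$;
\item $\det \rho$ takes the value $-1$ on every complex conjugation;
\item $\rb$ is absolutely irreducible, and its restriction to $G_{F(\zeta_p)}$ is the sum of two different characters.
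\end{enumerate}
Then $\rho$ is automorphic, that is, $\rho \cong r_\iota(\pi)$ for some cuspidal automorphic representation $\pi$ of $\GL_2(\bbA_F)$ of weight 2.
\end{theorem}

The difficulty is that part of the dual Selmer group of $\ad^0 \rb$ cannot be killed by Taylor--Wiles primes. Thorne, building on an idea of Khare, kills this part by imposing Steinberg conditions that $\rho$ satisfies only modulo $p^N$. Removing them again requires level-lowering modulo $p^N$, along with a uniform bound for multiplicities. These rest on the bad reduction of Shimura curves, their $p$-adic uniformization, and an extension of the theorem of Boston, Lenstra and Ribet. The generalization by Kalyanswamy \cite{Kal16} follows the same route, and we know of no other proof of the whole of Theorem \ref{thm_main}. The proof below has none of these steps, and does not patch Hida families. The main additional inputs are Grothendieck's connectedness theorem and Fontaine's ramification bound.

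\paragraph*{Methods.} We use classical Taylor--Wiles primes only, and let part of the dual Selmer group survive. The patched deformation ring then has the form
\[ R_\infty = A \llbracket x_1, \dots, x_g \rrbracket / (f_1, \dots, f_r), \]
where $A$ is a domain and $\dim A + g - r$ is the dimension of the patched module. It suffices to show that $\Spec R_\infty$ is irreducible of this dimension. By the connectedness theorem, this holds if the Jacobian matrix of the $f_i$ has rank $r$ outside a subset of codimension 2.

To arrange this we choose the primes in two groups. The first consists of two primes at which two units of $K$ are independent. Even when ramification is allowed at these primes, every non-constant deformation to a ring $k' \llbracket t \rrbracket$ of characteristic $p$ has irreducible adjoint representation. We can therefore \emph{change the lattice} in the adjoint representation, so that its reduction has the property required by the Taylor--Wiles method, although $\ad^0 \rb$ does not. The second group of primes kills the dual Selmer groups of all such reductions at once.

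The use of connectedness, and of points in characteristic $p$ where the image is large, goes back to Skinner and Wiles \cite{SW99}, \cite{SW01}. The closest earlier work is that of Dotto and Thorne \cite{DT26} on ordinary, residually reducible representations. They introduced the idea of gaining dimension from Taylor--Wiles variables instead of weight variables, while bounding the degenerate locus by class field theory. They patch twice, and they still impose auxiliary Steinberg conditions and lower the level. A Jacobian criterion is used in \cite{Tho26} to place nearby points on one component, and the change of lattice is in the spirit of Ribet's lemma \cite{Rib76}. What we add is a choice of Taylor--Wiles primes for which $\Spec R_\infty$ is irreducible for purely Galois-theoretic reasons. No result of \cite{Tho16}, \cite{DT26} or \cite{Tho26} is used.

\paragraph*{Structure of this paper.} We fix conventions in \S \ref{sec_notation}, and prove the irreducibility criterion in \S \ref{sec_algebra}. In \S \ref{sec_forms} we recall two standard congruences between automorphic forms. In \S \ref{sec_galois} we set up the deformation theory and choose the auxiliary primes; the heart of the proof is \S \ref{sec_primes}. The patching takes place in \S \ref{sec_RT}, and in \S \ref{sec_deduction} we deduce the two theorems by soluble base change.

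\section{Notation and normalizations}\label{sec_notation}

Our normalizations agree with those of \cite{Tho16}. The existence of $K$ means that $4$ divides $[F(\zeta_p):F]$, so $p \geq 5$ throughout. We write $S_p$ for the set of places above $p$, and $G_{F,S}$ for the Galois group of the maximal extension of $F$ unramified outside $S$ and $\infty$. A finite place $v$ has residue field $k(v)$ of order $q_v$, and uniformizer $\varpi_v$. Frobenius elements are geometric, and correspond to uniformizers under the Artin map. The cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$. We let $\cO$ be the ring of integers of a sufficiently large finite extension of $\bbQ_p$, with maximal ideal $\lambda$ and residue field $k$.

Fix $\iota : \barqp \cong \bbC$. A cuspidal automorphic representation $\pi$ of $\GL_2(\bbA_F)$ has \emph{weight 2} if each archimedean component is the lowest discrete series with trivial central character. The associated representation $r_\iota(\pi)$ is de Rham with weights $\{0,1\}$, and its determinant is $\epsilon^{-1}$ times the central character of $\pi$. It is compatible with the local Langlands correspondence at every finite place \cite{Car86}, \cite{Tay89}, \cite{Ski09}. In particular, if $\pi$ has trivial central character and $\pi_v$ is unramified, then Frobenius has characteristic polynomial $X^2 - T_v X + q_v$ on the Weil--Deligne representation at $v$.

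Let $\varrho : G_{F_v} \to \GL_2(\overline{\bbZ}_p)$ have determinant $\epsilon^{-1}$ and trivial reduction. We call $\varrho$ \emph{special} if it has a non-zero invariant vector. If $v | p$ and $\varrho$ is crystalline with weights $\{0,1\}$, we call it \emph{ordinary} if it has an unramified subcharacter, and \emph{non-ordinary} if not. Thus both of these words include the condition of being crystalline.

Suppose that $\varrho$ is semi-stable, with weights $\{0,1\}$ if $v | p$. (For $v \nmid p$, this means that inertia acts unipotently.) We use the following standard facts, which for $v | p$ come from weak admissibility. If the monodromy operator is non-zero, then $\varrho$ is special. If $\varrho$ is crystalline, then it is ordinary exactly when Frobenius has a unit eigenvalue on the Weil--Deligne representation. The trace of this Frobenius reduces to $1$ in the ordinary case, and to $0$ in the non-ordinary case.

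\section{A result on complete local rings}\label{sec_algebra}

We use Grothendieck's connectedness theorem in the following form (\cite[XIII, 2.1]{SGA2}, \cite[\S 19.2]{BS13}). Let $P$ be a complete Noetherian local domain, and let $f_1, \dots, f_r \in \fm_P$. Then $\Spec P/(f_1, \dots, f_r)$ stays connected after removal of any closed subset of dimension at most $\dim P - r - 2$.

\begin{proposition}\label{prop_irreducible}
Let $A$ be a complete Noetherian local domain, let $P = A \llbracket x_1, \dots, x_g \rrbracket$, and let $R = P/(f_1, \dots, f_r)$ with $f_i \in \fm_P$. Put $d = \dim A + g - r$, and let $\fj \subset R$ be the ideal of $r \times r$ minors of $(\partial f_i / \partial x_l)$. If $\dim R/\fj \leq d - 2$, then $\Spec R$ is irreducible of dimension $d$.
\end{proposition}

\begin{proof}
The normalization of $A$ is a complete local domain, finite over $A$. Passing to it replaces $\Spec R$ by a finite surjective cover, so we may assume that $A$, and hence $P$, is normal. The open set $\Omega = \Spec R - V(\fj)$ is connected by Grothendieck's theorem. It is dense, since every component of $\Spec R$ has dimension at least $d$. It is therefore enough to show that for $\fq \in \Omega$, the ring $\widehat{R}_\fq$ is a domain of dimension $\dim P_\fq - r$.

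Suppose that the minor given by $x_1, \dots, x_r$ is not in $\fq$. The Taylor expansion $x_l \mapsto x_l + \xi_l$ ($l \leq r$) defines a local homomorphism
\[ \widehat{P}_\fq \to \widehat{R}_\fq \llbracket \xi_1, \dots, \xi_r \rrbracket. \]
It is surjective modulo $(\xi_1, \dots, \xi_r)$. The images of the $f_i$ generate this ideal, because they have no constant term and their linear terms form an invertible matrix. So the map is surjective. Its source is a domain, as $P$ is normal and excellent \cite[7.8.3]{EGA}, and the dimension of its target is at least that of its source. It is therefore an isomorphism.
\end{proof}

\section{Automorphic forms on definite quaternion algebras}\label{sec_forms}

The following assumptions are in force until the end of \S \ref{sec_RT}.
\begin{itemize}
\item $F$, $p$ and $K$ are as in Theorem \ref{thm_main}, and $[F:\bbQ]$ is even.
\item $\rb : G_F \to \GL_2(k)$ satisfies condition 4 of that theorem and has determinant $\overline{\epsilon}^{-1}$. It is unramified at all finite places, and $k$ contains all its eigenvalues.
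\item $\Sigma$ is a finite set of finite places, $\rb$ is trivial at each place of $S = S_p \cup \Sigma$, and $\Theta$ is a subset of $S_p - \Sigma$.
\end{itemize}
An \emph{automorphic lift} is a $\pi$ of weight 2 and trivial central character with $\overline{r_\iota(\pi)} \cong \rb$. We say that it has \emph{type $(\Sigma, \Theta)$} if $\pi_v$ is an unramified twist of the Steinberg representation for $v \in \Sigma$, is unramified at all other finite places, and $\Theta$ is the set of places of $S_p - \Sigma$ where $r_\iota(\pi)$ is non-ordinary.

\subsection{Hecke modules}

Suppose that $\# \Sigma$ is even. Let $B$ be the quaternion algebra ramified at $\Sigma$ and at all infinite places, and let $G$ be its adjoint group. Let $U = \prod_v U_v \subset G(\bbA_F^\infty)$ be the image of the unit group of a completed maximal order, with $U_v = \PGL_2(\cO_{F_v})$ for $v \notin \Sigma$. For an open subgroup $V \subset U$, let $H(V)$ be the module of $\cO$-valued functions on the finite set $G(F) \backslash G(\bbA_F^\infty) / V$.

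The stabilizers $G(F) \cap gVg^{-1}$ are finite. Their orders are prime to $p$, because an element of order $p$ in $B^\times / F^\times$ would force $\zeta_p + \zeta_p^{-1} \in F$. This has two consequences.
\begin{itemize}
\item If $V' \subset V$ is normal and $V/V'$ is a $p$-group, then $V/V'$ acts freely on the double quotient of level $V'$. Hence $H(V')$ is free over $\cO[V/V']$, and the trace identifies its coinvariants with $H(V)$.
\item Summing over the double quotient, with each point weighted by the inverse order of its stabilizer, gives a perfect pairing on $H(V)$. The operators $T_v$ are self-adjoint.
\end{itemize}

Put $t_v = \tr \rb(\Frob_v)$ for $v \notin S$, put $t_v = 0$ for $v \in \Theta$, and put $t_v = 1$ for the other $v \in S_p - \Sigma$. Let $\fm_V$ be the ideal generated by $\lambda$ and the $T_v - t_v$, for those $v \notin \Sigma$ with $U_v \subset V$. We write $H(V)_\fm$ for the localization at $\fm_V$, a direct summand of $H(V)$. By Chebotarev's theorem, it does not change if we omit finitely many $T_v$ with $v \nmid p$. Functions that factor through the reduced norm do not contribute to it, even modulo $\lambda$, since $\rb$ is irreducible. By the Jacquet--Langlands correspondence, the representations that contribute to $H(U)_\fm$ are exactly the automorphic lifts of type $(\Sigma, \Theta)$.

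If $v \notin \Sigma$ and $U_v \subset V$, let $V_0(v) \subset V$ be the subgroup of elements that are upper triangular modulo $\varpi_v$. The map
\[ i_v : H(V)^2 \to H(V_0(v)), \qquad (f, f') \mapsto f + \diag(1, \varpi_v) f' \]
and its adjoint satisfy (see \cite[Lemma 2]{Tay89})
\begin{equation}\label{eqn_degeneracy}
i_v^\ast i_v = \begin{pmatrix} q_v + 1 & T_v \\ T_v & q_v + 1 \end{pmatrix}.
\end{equation}

\subsection{Two congruences}

The next two lemmas are variants of results in \cite[\S 3.1]{Kis09}. For the first we use a type that is trivial modulo $\lambda$, a device found in \cite{Sch18} and \cite{FS21}. The second is the level-raising argument of Ribet and Taylor \cite{Tay89}; note that it allows $v | p$.

\begin{lemma}\label{lem_supercuspidal}
Suppose that there is an automorphic lift of type $(\emptyset, \emptyset)$. Then there is an automorphic lift that is supercuspidal at $\Theta$, unramified at all other finite places, and ordinary at $S_p - \Theta$.
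\end{lemma}

\begin{proof}
Take $B$ split at all finite places, and assume $\zeta_p \in \cO$. Obtain $V$ from $U$ by replacing $U_v$, for $v \in \Theta$, by the pro-$p$ Iwahori subgroup. Let $\vartheta : V \to \cO^\times$ be the product over $v \in \Theta$ of the characters
\[ \begin{pmatrix} a & b \\ \varpi_v c & d \end{pmatrix} \mapsto \zeta_p^{\tr_{k(v)/\bbF_p}(\overline{b} + \overline{c})} \qquad (a \equiv d \equiv 1 \bmod \varpi_v). \]
The module $H(\ker \vartheta)_\fm$ is non-zero by hypothesis, and it is free over $\cO[V/\ker \vartheta]$. So $\vartheta$ occurs in it. An irreducible smooth representation of $\GL_2(F_v)$ containing the displayed character contains a ramified simple stratum, and is therefore supercuspidal \cite[\S\S 13.3, 14.5]{BH06}.
\end{proof}

\begin{lemma}\label{lem_raising}
Suppose that $\# \Sigma$ is even and that there is an automorphic lift $\pi$ of type $(\Sigma, \Theta)$. Let $v \notin \Sigma \cup \Theta$ be a finite place at which $\rb$ is trivial. Then there is an automorphic lift of type $(\Sigma \cup \{v\}, \Theta)$.
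\end{lemma}

\begin{proof}
Let $V = U_0(v)$, and consider $i_v : H(U)_{\fm_V}^2 \to H(V)_{\fm_V}$. If $(f, f')$ lies in the kernel of $i_v \bmod \lambda$, then $f$ and $f'$ are each invariant under two adjacent conjugates of $U_v$, hence under $\mathrm{SL}_2(F_v)$. By strong approximation they factor through the reduced norm, so they vanish. Thus $i_v$ is injective modulo $\lambda$.

If the desired lift does not exist, then every representation contributing to $H(V)_{\fm_V}$ is unramified at $v$. The two modules then have the same rank, so $i_v$ is an isomorphism and $i_v^\ast i_v$ is invertible. This contradicts (\ref{eqn_degeneracy}), because the eigenvalue of $T_v$ on $\pi$ reduces to $t_v$, and $t_v = q_v + 1$ in $k$.
\end{proof}

\section{Galois theory}\label{sec_galois}

We study liftings of $\rb$ with determinant $\epsilon^{-1}$ that are special at $\Sigma$, non-ordinary at $\Theta$, and ordinary at the remaining places above $p$. We assume given one such lifting $\rho : G_{F,S} \to \GL_2(\cO)$.

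The group $G_F$ permutes the two $G_{F(\zeta_p)}$-stable lines of $\rb$ transitively. Their stabilizer is therefore $G_K$, and $\rb = \Ind_{G_K}^{G_F} \overline{\chi}$ for a character $\overline{\chi}$. Let $L/F$ be the extension cut out by the projective image of $\rb$. Then $L/K$ is cyclic, and $\Gal(L/F)$ is generated by elements of order 2. It has no cyclic quotient of order 4, so
\begin{equation}\label{eqn_zeta}
\zeta_p \notin L, \quad \text{and in particular} \quad H^0(F, \ad^0 \rb(1)) = 0.
\end{equation}

\subsection{Local deformation problems}

For $v \in S$, consider the universal lifting ring of $\rb|_{G_{F_v}}$ with determinant $\epsilon^{-1}$. We use the following known facts.

\begin{proposition}\label{prop_local}
This ring has a reduced, $\cO$-flat quotient $R_v$ whose $\barqp$-points are exactly the liftings of the prescribed kind (special, non-ordinary or ordinary). The ring $R_v$ is geometrically integral, of dimension $4 + [F_v : \bbQ_p]$ if $v | p$ and of dimension $4$ otherwise. In the two crystalline cases, the dual of the lifting to any finite quotient of $R_v$ is the generic fibre of a finite flat group scheme over $\cO_{F_v}$.
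\end{proposition}

\begin{proof}
For the crystalline cases see \cite[Corollary 2.5.16]{Kis09} and \cite[Proposition 2.3]{Gee06}. The rings are constructed there as quotients of the flat lifting ring, and their points are the crystalline ones by \cite{Bre00}. For the special case see \cite[\S 2.6]{Kis09} if $v \nmid p$, and \cite[\S 3.2]{KW09} if $v | p$. All cases are collected, in the dual normalization, in \cite[\S 2]{Sno09}.
\end{proof}

By \cite[Lemmas 3.2 and 3.3]{BGHT11}, the condition defined by $R_v$ is invariant under strict equivalence, and $A = \widehat{\otimes}_{v \in S} R_v$ is a domain with
\begin{equation}\label{eqn_dimA}
\dim A = 1 + 3 \# S + [F : \bbQ].
\end{equation}

\begin{lemma}\label{lem_inertia}
There is an integer $m \geq 1$ with the following property. Let $v \in S$, and let $\varrho$ be the lifting to a finite quotient of $R_v/\lambda$. If $\varrho$ has abelian image, then $\varrho(\tau)^m = 1$ for all $\tau$ in the inertia group.
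\end{lemma}

\begin{proof}
In the special case the trace of the lifting to $R_v$ is $1 + \epsilon^{-1}$. As $\overline{\epsilon}$ is trivial on $G_{F_v}$, we get $(\varrho(\tau) - 1)^2 = 0$, so $\varrho(\tau)^p = 1$. In the other cases the dual of $\varrho$ comes from a finite flat group scheme killed by $p$. By \cite[Th\'eor\`eme A]{Fon85}, it is trivial on an upper ramification group $G_{F_v}^u$, with $u$ depending only on $F_v$. By local class field theory, the image of $G_{F_v}^u$ has finite index in the inertia subgroup of $G_{F_v}^{\mathrm{ab}}$.
\end{proof}

\subsection{Galois deformation theory}

A \emph{Taylor--Wiles set of level $N \geq 1$} is a finite set $Q$ of finite places outside $S$ such that, for each $v \in Q$, we have $q_v \equiv 1 \bmod p^N$ and $\rb(\Frob_v)$ has distinct eigenvalues $\alpha_v, \beta_v$. Let $R_Q$ be the universal ring for deformations of $\rb$ to $G_{F, S \cup Q}$ with determinant $\epsilon^{-1}$ that satisfy the condition $R_v$ at each $v \in S$. It is topologically generated by traces \cite{Car94}. Choose a representative $\rho_Q$ of the universal deformation.

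For $v \in Q$ we have $\rho_Q|_{G_{F_v}} \cong \chi_v \oplus \chi_v^{-1} \epsilon^{-1}$, where $\overline{\chi}_v(\Frob_v) = \alpha_v$ \cite[Lemma 2.44]{DDT97}. Let $\Delta_v$ be the maximal $p$-power quotient of $k(v)^\times$, with generator $\delta_v$, and put $\Delta_Q = \prod_{v \in Q} \Delta_v$. The characters $\chi_v \circ \Art_{F_v}$ make $R_Q$ an $\cO[\Delta_Q]$-algebra, and $R_Q/(\delta_v - 1) = R_{Q - \{v\}}$.

Let $R_Q^\square$ classify such liftings $\varrho$ together with matrices $a_v \equiv 1$ ($v \in S$), up to simultaneous change of basis. The liftings $a_v^{-1} \varrho|_{G_{F_v}} a_v$ make $R_Q^\square$ an $A$-algebra, and
\[ R_Q^\square \cong R_Q \llbracket z_1, \dots, z_j \rrbracket, \qquad j = 4 \# S - 1. \]
For a finite $k[G_{F, S \cup Q}]$-module $W$, define the dual Selmer group
\[ H^1_Q(W(1)) = \ker \Big( H^1(G_{F, S \cup Q}, W(1)) \to \prod_{v \in Q} H^1(F_v, W(1)) \Big). \]
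The next proposition is the usual tangent and obstruction calculation, as in \cite[\S 4.1]{Kis07} and \cite[\S 4]{KW09}.

\begin{proposition}\label{prop_presentation}
Let $Q$ be a Taylor--Wiles set of level $N$, and put $e = \# S + \# Q - 1 - [F : \bbQ]$.
\begin{enumerate}
\item Let $k'/k$ be finite, let $C = k'[t]/(t^n)$, and let $\phi : R_Q^\square \to C$ be a local $\cO$-algebra homomorphism. Put $W = \ad^0 (\phi \circ \rho_Q)$. Then
\[ \dim_{k'} \Der_A(R_Q^\square, C) = ne + \dim_{k'} H^1_Q(W(1)). \]
\item Let $r = \dim_k H^1_Q(\ad^0 \rb(1))$ and $P = A \llbracket x_1, \dots, x_{e+r} \rrbracket$. There is an isomorphism of $A$-algebras
\[ R_Q^\square \cong P/(f_1, \dots, f_r, (h_v)_{v \in Q}), \qquad f_i \in \fm_P, \quad h_v \in \fm_P^N. \]
\end{enumerate}
\end{proposition}

\begin{proof}
A derivation is a first-order deformation of the framed lifting given by $\phi$ that leaves the local liftings at $S$ unchanged. This gives an exact sequence
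\[ 0 \to C \to \bigoplus_{v \in S} H^0(F_v, C \oplus W) \to \Der_A(R_Q^\square, C) \to \mathcal{K} \to 0, \]
where $\mathcal{K}$ is the kernel of $H^1(G_{F, S \cup Q}, W) \to \bigoplus_{v \in S} H^1(F_v, W)$. Neither $W$ nor its Cartier dual $W(1)$ has $G_F$-invariants. Writing $h^i$ for $\dim_{k'} H^i$, the Greenberg--Wiles formula \cite[8.7.9]{NSW08} reads
\[ \dim_{k'} \mathcal{K} = \dim_{k'} H^1_Q(W(1)) - \sum_{v \in S \text{ or } v | \infty} h^0(F_v, W) + \sum_{v \in Q} \big( h^1(F_v, W) - h^0(F_v, W) \big). \]
For $v | \infty$ we have $h^0(F_v, W) = n$. For $v \in Q$ the summand equals $h^0(F_v, W(1))$, which is $n$ since $\alpha_v \neq \beta_v$. The first part follows.

Now take $C = k$, so that $W = \ad^0 \rb$. By the first part there is a surjection $P \to R_Q^\square$ with kernel $I \subset \fm_A P + \fm_P^2$. For $v \in Q$, lift the image of $\delta_v$ to $\widetilde{\delta}_v \in P$, and put $h_v = \widetilde{\delta}_v^{\, \# \Delta_v} - 1 \in I \cap \fm_P^N$. We must show that $I/(\fm_P I, (h_v)_v)$ has dimension at most $r$.

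A linear form $\mu$ on this space gives, by pushout, an extension of $A$-algebras $P_\mu \to R_Q^\square$ with kernel $k$. The representation $\rho_Q$ lifts to $P_\mu$ locally at $S$, since $P_\mu$ is an $A$-algebra. It lifts locally at $v \in Q$, since $h_v = 0$ in $P_\mu$ and so $\chi_v$ lifts. The obstruction to a global lift therefore lies in
\[ \mathcal{K}^2 = \ker \Big( H^2(G_{F, S \cup Q}, W) \to \bigoplus_{v \in S \cup Q} H^2(F_v, W) \Big). \]
If it vanishes, then comparing a global framed lift with the local liftings given by $A \to P_\mu$ yields a class in
\[ \mathcal{C}^1 = \coker \Big( H^1(G_{F, S \cup Q}, W) \to \bigoplus_{v \in S} H^1(F_v, W) \Big). \]
Both classes are linear in $\mu$. If both vanish, then $P_\mu \to R_Q^\square$ has an $A$-algebra section. In that case $\mu$ extends to an $A$-derivation $P \to k$, and so $\mu = 0$, because $I \subset \fm_A P + \fm_P^2$. Finally, $\dim \mathcal{K}^2 + \dim \mathcal{C}^1 = r$ by the Poitou--Tate sequence.
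\end{proof}

\subsection{The choice of auxiliary primes}\label{sec_primes}

The ratio of the two characters in $\rb|_{G_{F(\zeta_p)}}$ is non-trivial and has order prime to $p$. We can therefore fix $\sigma_0 \in G_{F(\zeta_{p^\infty})}$ such that $\rb(\sigma_0)$ has distinct eigenvalues. Call a finite place $v \notin S$ \emph{$N$-admissible} if $\Frob_v$ is conjugate to $\sigma_0$ in $\Gal(L(\zeta_{p^N})/F)$. Any finite set of such places is a Taylor--Wiles set of level $N$.

\begin{lemma}\label{lem_two_primes}
For each $N$ there is a set $Q'_N$ of two $N$-admissible places with the following property. Let $K'/F$ be a quadratic extension from which $\rb$ is induced. Let $\theta$ be a homomorphism from $G_{K'}$ to a finite abelian $p$-group, which is unramified outside $Q'_N$ and is inverted by the non-trivial element $w \in \Gal(K'/F)$. Then $\theta$ is unramified everywhere.
\end{lemma}

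\begin{proof}
Since $K$ is totally real, the units of $K$ of norm 1 to $F$ form a group of rank $[F : \bbQ] \geq 2$. Let $u_1, u_2$ be part of a basis modulo $\pm 1$. They are independent in $K^\times/(K^\times)^p$. They remain independent modulo $p$th powers in $M = L(\zeta_{p^N})$: indeed $M/K$ is abelian, while an extension $K(a^{1/p})/K$ of degree $p$ has a real place and so is not Galois.

By Kummer theory, the coset $G_M \sigma_0$ contains an element that moves $u_1^{1/p}$ and fixes $u_2^{1/p}$, and another that does the opposite. Chebotarev's theorem gives $N$-admissible places $v_1 \neq v_2$, and places $\widetilde{v}_1, \widetilde{v}_2$ of $K$ above them, such that $u_i$ is a $p$th power modulo $\widetilde{v}_l$ if and only if $i \neq l$. Then $u_1, u_2$ generate the maximal $p$-power quotient of $k(\widetilde{v}_1)^\times \times k(\widetilde{v}_2)^\times$. Put $Q'_N = \{v_1, v_2\}$, and view $\theta$ as an id\`ele class character.

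Suppose that $K' = K$. Each $v_l$ splits in $K$, and $\theta_{w \widetilde{v}_l}(u_i) = \theta_{\widetilde{v}_l}(w u_i)^{-1} = \theta_{\widetilde{v}_l}(u_i)$. As $\theta$ is trivial on $K^\times$, we get
\[ \theta_{\widetilde{v}_1}(u_i)^2 \, \theta_{\widetilde{v}_2}(u_i)^2 = 1 \qquad (i = 1, 2). \]
Hence $\theta$ is unramified at $\widetilde{v}_1$ and $\widetilde{v}_2$, and so at their conjugates.

Suppose that $K' \neq K$. Then $\sigma_0 \notin G_{K'}$, since otherwise $G_{K'}$ would preserve the eigenlines of $\rb(\sigma_0)$, whose stabilizer is $G_K$. So each $v \in Q'_N$ is inert in $K'$, and $w$ acts on the residue field by the $q_v$th power. Thus $\theta^{q_v + 1}$ is unramified at $v$, and $q_v + 1$ is prime to $p$.
\end{proof}

\begin{lemma}\label{lem_many_primes}
For each $N$ there is a set $Q''_N$ of $N$-admissible places, disjoint from $Q'_N$ and of size bounded independently of $N$, with the following property. Let $k'/k$ be finite, and let $W$ be a 3-dimensional representation of $G_{F, S \cup Q'_N}$ over $k'$ such that:
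\begin{enumerate}
\item[(a)] $G_L$ acts on $W$ through a $p$-group;
\item[(b)] $(\sigma_0 - 1)W$ contains no non-zero subrepresentation of $W$.
\end{enumerate}
Then the map $H^1(G_{F, S \cup Q'_N}, W(1)) \to \prod_{v \in Q''_N} H^1(F_v, W(1))$ is injective.
\end{lemma}

\begin{proof}
Put $L_0 = L(\zeta_p)$, and let $L_{i+1}$ be the maximal elementary abelian $p$-extension of $L_i$ unramified outside $S \cup Q'_N$. Tame inertia groups are cyclic, so allowing ramification at $Q'_N$ adds at most $2[L_0 : F]$ to the rank of $\Gal(L_1/L_0)$. Thus $[L_1 : L_0]$ is bounded independently of $N$, and so is the number of generators of the $p$-group $\Gal(L_3/L_0)$. By Schreier's bound for the number of generators of a subgroup, $[L_2 : L_1]$ and $[L_3 : L_2]$ are bounded too.

For \emph{every} $\tau \in \Gal(L_3(\zeta_{p^N})/L(\zeta_{p^N}))$, choose a place outside $S \cup Q'_N$ whose Frobenius in $\Gal(L_3(\zeta_{p^N})/F)$ is conjugate to $\tau \sigma_0$. Let $Q''_N$ be the set of these places. It has at most $[L_3 : L_0]$ elements.

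Let $W$ be as in the statement. A $p$-subgroup of $\GL_3(k')$ is an extension of one elementary abelian group by another. So $G_{L_2}$ acts trivially on $W(1)$, and every cocycle $\psi : G_{F, S \cup Q'_N} \to W(1)$ factors through $\Gal(L_3/F)$. Suppose that the class of $\psi$ is trivial at each place of $Q''_N$. Then $\psi(\tau \sigma_0) \in (\tau \sigma_0 - 1)W$ for all $\tau \in G_{L(\zeta_{p^N})}$.

Let $L'/L$ be the $p$-extension cut out by $W$, and put $M = L'(\zeta_{p^N})$. For $\tau \in G_M$ we find
\[ \psi(\tau) = \psi(\tau \sigma_0) - \psi(\sigma_0) \in (\sigma_0 - 1)W. \]
The span of $\psi(G_M)$ is a subrepresentation, so it is zero by (b). Hence $\psi$ comes from $H^1(\Gal(M/F), W(1))$. By (\ref{eqn_zeta}) we have $\zeta_p \notin L'$. The central subgroup $\Gal(M/L')$ of $\Gal(M/F)$ therefore contains an element acting on $W(1)$ by a scalar different from 1, and this cohomology group vanishes.
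\end{proof}

We fix these sets, and put $Q_N = Q'_N \cup Q''_N$. Condition (b) fails for $W = \ad^0 \rb$: the antidiagonal matrices form a subrepresentation. The next proposition shows that along a non-constant deformation this failure costs only a bounded amount.

\begin{proposition}\label{prop_key}
Let $k'/k$ be finite, and put $D = k' \llbracket t \rrbracket$. Suppose given, for infinitely many $N$, local $\cO$-algebra homomorphisms $\phi_N : R_{Q'_N} \to D/t^{n_N}$, with $n_N \to \infty$. Suppose that for some $n_0$ and all large $N$, the image of $\phi_N \bmod t^{n_0}$ is not contained in $k'$. For $n \leq n_N$, put
\[ \rho_{N,n} = \phi_N \circ \rho_{Q'_N} \bmod t^n, \qquad W_{N,n} = \ad^0 \rho_{N,n}. \]
Then, after passing to a subsequence, there is a constant $b$ such that for every $n$ we have
\[ \dim_{k'} H^1_{Q_N}(W_{N,n}(1)) \leq b \quad \text{for all sufficiently large } N. \]
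\end{proposition}

\begin{proof}
By a diagonal argument, we may assume that for each $n$ the image of $\rho_{N,n}$ and the element $\rho_{N,n}(\sigma_0)$ are independent of $N$, for $N$ large. In the limit we obtain a closed subgroup $\cG \subset \GL_2(D)$, which surjects onto these images, and an element $\sigma \in \cG$. Let $\cG$ act by conjugation on $\Lambda_0 = \mathfrak{sl}_2(D)$.

\emph{Step 1: $\Lambda_0[1/t]$ is irreducible.} Suppose not. As this representation is self-dual of dimension 3, it has a stable line. So there are $X \in \Lambda_0 - t\Lambda_0$ and a character $\eta$ with $gXg^{-1} = \eta(g)X$ for $g \in \cG$. The kernel of $X \bmod t$ is stable under $\rb$, so $X$ is invertible. Taking determinants gives $\eta^2 = 1$. Thus $\eta$ factors through the image of $\rb$, and it is non-trivial by Schur's lemma. Let $K'/F$ be the quadratic extension it defines.

Enlarging $k'$ for this step, we choose a basis of $D^2$ in which $X$ is diagonal. The elements of $\ker \eta$ are then diagonal and the other elements of $\cG$ are antidiagonal. In particular $\rb$ is induced from $K'$. Let $\theta : \ker \eta \to 1 + tD$ be the first diagonal entry divided by its constant term. Since $\det \cG \subset \bbF_p^\times$, the second entry gives $\theta^{-1}$, and conjugation by an antidiagonal element inverts $\theta$.

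Let $\theta_{N,n}$ be the resulting character $G_{K'} \to (1 + tD)/(1 + t^n D)$. The places of $S$ split in $K'$, since $\rb$ is trivial there. By Lemma \ref{lem_inertia}, $\theta_{N,n}^m$ is unramified above $S$. By Lemma \ref{lem_two_primes}, it is unramified everywhere, so it is killed by the class number $h$ of $K'$. This holds for every $n$, so $\theta^{mh} = 1$. But $1 + tD$ is torsion-free, so $\theta = 1$, and every element of $\cG$ has trace in $k'$. As $R_{Q'_N}$ is generated by traces, this contradicts the hypothesis on $n_0$.

\emph{Step 2: change of lattice.} The linear form $\ell(X) = \tr(\sigma X)$ on $\Lambda_0[1/t]$ is invariant under $\sigma$. It is non-zero, because $\sigma$ is not scalar. Put
\[ \Lambda = \{ X \in \Lambda_0[1/t] : \ell(gXg^{-1}) \in D \text{ for all } g \in \cG \}. \]
By Step 1, the translates of $\ell$ span the dual space. So $\Lambda$ is a $\cG$-stable lattice, and $t^c \Lambda \subset \Lambda_0 \subset \Lambda$ for some $c$.

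Fix $n$ and take $N$ large. Then $\Lambda/t^n$ is a subquotient of $\Lambda_0/t^{n+c} = W_{N,n+c}$, so it is a $G_{F, S \cup Q'_N}$-module. The module $\Lambda/t$ satisfies condition (a) of Lemma \ref{lem_many_primes}, because $W_{N,n+c}$ does. It also satisfies (b). Indeed, $\ell \bmod t$ vanishes on $(\sigma_0 - 1)(\Lambda/t)$, and if $\ell(gXg^{-1}) \in tD$ for all $g$, then $X \in t\Lambda$ by the definition of $\Lambda$.

\emph{Step 3: the bound.} For a finite $D[G_{F, S \cup Q'_N}]$-module $W$, put
\[ Z(W) = \ker \Big( H^1(G_{F, S \cup Q'_N}, W(1)) \to \prod_{v \in Q''_N} H^1(F_v, W(1)) \Big). \]
A class that is trivial at $Q''_N$ is unramified there, so $H^1_{Q_N}(W(1)) \subset Z(W)$. Lemma \ref{lem_many_primes} gives $Z(\Lambda/t) = 0$.

For $v \in Q''_N$, the element $\Frob_v$ acts on $(\Lambda/t^n)(1)$ through some $g \in \cG$ whose eigenvalues on $\Lambda$ are $1, \gamma, \gamma^{-1}$, with $\gamma \not\equiv 1 \bmod t$. So $\Lambda$ is the direct sum of $\Lambda^g$ and a submodule on which $g - 1$ is invertible. For $i \leq n$, the map $(\Lambda/t^i)(1) \to (\Lambda/t)(1)$ is therefore surjective on $H^0(F_v, -)$, and $t : (\Lambda/t^{i-1})(1) \to (\Lambda/t^i)(1)$ is injective on $H^1(F_v, -)$. It follows that
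\[ Z(\Lambda/t^{i-1}) \to Z(\Lambda/t^i) \to Z(\Lambda/t) \]
is exact. By induction, $Z(\Lambda/t^n) = 0$.

Multiplication by $t^c$ on $W_{N,n} = \Lambda_0/t^n$ factors through $\Lambda/t^n$, so $t^c$ kills $Z(W_{N,n})$. By (\ref{eqn_zeta}), the $t$-torsion in $H^1(G_{F, S \cup Q'_N}, W_{N,n}(1))$ is the image of $H^1(G_{F, S \cup Q'_N}, \ad^0 \rb(1)) \otimes_k k'$. Each of the two places of $Q'_N$ adds at most 3 to the dimension of the latter group. We can therefore take
\[ b = c \, \big( \dim_k H^1(G_{F,S}, \ad^0 \rb(1)) + 6 \big). \qedhere \]
\end{proof}

\section{$R = \mathbb{T}$}\label{sec_RT}

We keep the notation of \S\S \ref{sec_forms}--\ref{sec_galois}, and assume that $\# \Sigma$ is even and that there is an automorphic lift of type $(\Sigma, \Theta)$. Thus $H_\emptyset = H(U)_\fm$ is non-zero.

\begin{theorem}\label{thm_RT}
The ring $R_\emptyset$ acts on $H_\emptyset$, with $\tr \rho_\emptyset(\Frob_v)$ acting as $T_v$ for $v \notin S$, and the support of $H_\emptyset$ is all of $\Spec R_\emptyset$. In particular, $\rho$ is automorphic.
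\end{theorem}

\subsection{Auxiliary Hecke modules}

The following lemma is standard; compare \cite[\S 2]{Tay06}. We recall the proof to make clear that it does not need the Taylor--Wiles hypothesis.

\begin{lemma}\label{lem_modules}
For each Taylor--Wiles set $Q$ there is an $R_Q$-module $H_Q$, finite free over $\cO[\Delta_Q]$, whose $\Delta_Q$-coinvariants are isomorphic to $H_\emptyset$ as an $R_\emptyset$-module.
\end{lemma}

\begin{proof}
Let $U_0(Q) = \bigcap_{v \in Q} U_0(v)$. Let $U_1(Q)$ be the kernel of the map $U_0(Q) \to \Delta_Q$ given by the ratio $a/d$ of the diagonal entries. For $v \in Q$, let $\mathbf{U}_v$ be the Hecke operator of $\diag(\varpi_v, 1)$. Let $H_Q$ be the summand of $H(U_1(Q))_\fm$ on which each $\mathbf{U}_v$ has residual eigenvalue $\alpha_v$. By \S \ref{sec_forms}, it is free over $\cO[\Delta_Q]$, and its coinvariants form the corresponding summand of $H(U_0(Q))_\fm$.

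The algebra generated on $H_Q$ by the $T_v$ with $v \notin S \cup Q$ is reduced and $\cO$-flat. By \cite{Car94} it carries a deformation of $\rb$ with these traces. The conditions at $S$ can be checked on $\barqp$-points, where they hold by \S \ref{sec_notation}. So $R_Q$ acts on $H_Q$. Let $\pi$ contribute to $H(U_1(Q))_\fm$, and let $v \in Q$. Since $\alpha_v/\beta_v \neq q_v^{\pm 1}$ in $k$, the representation $\pi_v$ is a principal series. By local-global compatibility, $\Delta_v$ acts on its $\alpha_v$-part by $\chi_v \circ \Art_{F_v}$. The two actions of $\Delta_Q$ on $H_Q$ therefore agree.

It remains to remove the places $v \in Q$ from the level, one at a time. After localization at $\fm$ the matrix (\ref{eqn_degeneracy}) is invertible, as its determinant reduces to $-(\alpha_v - \beta_v)^2$. So $i_v : H(V)_\fm^2 \to H(V_0(v))_\fm$ is a split injection. It is an isomorphism, because no twist of the Steinberg representation occurs at $v$. The operator $\mathbf{U}_v$ acts on the source by a companion matrix of $X^2 - T_v X + q_v$. By Hensel's lemma, its $\alpha_v$-part is isomorphic to $H(V)_\fm$.
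\end{proof}

\subsection{Patching}

We now prove Theorem \ref{thm_RT}. The numbers $\# Q_N$ are bounded, and $H^1_{Q_N}(\ad^0 \rb(1))$ is contained in $H^1(G_{F,S}, \ad^0 \rb(1))$. After passing to a subsequence, $q = \# Q_N$ and the integers $e$ and $r$ of Proposition \ref{prop_presentation} are therefore independent of $N$. We get presentations
\[ R_{Q_N}^\square = P/(f_{1,N}, \dots, f_{r,N}, (h_v)_{v \in Q_N}), \qquad P = A \llbracket x_1, \dots, x_{e+r} \rrbracket, \quad h_v \in \fm_P^N. \]
Put $S_\infty = \cO \llbracket y_1, \dots, y_q, z_1, \dots, z_j \rrbracket$ and $\fa = (y_1, \dots, y_q, z_1, \dots, z_j)$. By (\ref{eqn_dimA}),
\[ d := \dim A + e = 4 \# S + q = \dim S_\infty. \]
Write $Q_N = \{v_1, \dots, v_q\}$ with $Q'_N = \{v_1, v_2\}$. Map $S_\infty$ to $R_{Q_N}^\square$ by $y_i \mapsto \delta_{v_i} - 1$ and $z_i \mapsto z_i$, and lift this to a map $S_\infty \to P$. The $P$-module $H_{Q_N} \llbracket z_1, \dots, z_j \rrbracket$ is free over the quotient of $S_\infty$ by an ideal contained in $\fm_{S_\infty}^N$. Give it a basis that lifts a fixed $\cO$-basis of $H_\emptyset$.

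Consider the elements $f_{i,N}$, the maps $S_\infty \to P \to R_\emptyset$, and the matrices of the action of $P$ on this module. Modulo any fixed power of the maximal ideals, these data have only finitely many possible values. So they converge along a subsequence. As usual \cite[\S 3.3]{Kis09}, the limit consists of:
\begin{itemize}
\item an $S_\infty$-algebra $R_\infty = P/(f_1, \dots, f_r)$, where $f_i = \lim_N f_{i,N}$;
\item an $R_\infty$-module $H_\infty$, which is finite free over $S_\infty$;
\item a surjection $R_\infty/\fa \to R_\emptyset$, and a compatible isomorphism $H_\infty/\fa \cong H_\emptyset$.
\end{itemize}
The relations $h_v$ have disappeared in the limit. For each $n$ and all large $N$, we have
\begin{equation}\label{eqn_approx}
R_\infty/\fm_P^n = R_{Q_N}^\square/\fm_P^n
\end{equation}
as quotients of $P$ and as $S_\infty$-algebras.

\begin{proposition}\label{prop_Rinfty}
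The scheme $\Spec R_\infty$ is irreducible of dimension $d$.
\end{proposition}

\begin{proof}
Let $\fj \subset R_\infty$ be the ideal of $r \times r$ minors of $(\partial f_i/\partial x_l)$. We claim that
\[ R_\infty/(\fj, \lambda, y_3, \dots, y_q, z_1, \dots, z_j) \]
is Artinian. This gives $\dim R_\infty/\fj \leq 1 + (q - 2) + j = d - 2$, and then Proposition \ref{prop_irreducible} applies.

Suppose that the claim is false. Normalizing a one-dimensional integral quotient, we get a local homomorphism $\phi$ from this ring to some $D = k' \llbracket t \rrbracket$, with image not contained in $k'$. Since
\[ R_{Q_N}^\square/(y_3, \dots, y_q, z_1, \dots, z_j) = R_{Q'_N}, \]
the identifications (\ref{eqn_approx}) turn $\phi$ into maps $\phi_N$ as in Proposition \ref{prop_key}. Pass to the subsequence given there, let $b$ be the constant, and fix $n > b$.

Let $J : D^{e+r} \to D^r$ be the image under $\phi$ of the Jacobian matrix. A derivation $P \to D/t^n$ kills $\fm_P^{n+1}$. So for large $N$ we have
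\[ \ker (J \bmod t^n) = \Der_A(R_\infty, D/t^n) = \Der_A(R_{Q_N}^\square, D/t^n). \]
By Propositions \ref{prop_presentation} and \ref{prop_key}, this space has dimension at most $ne + b$ over $k'$. On the other hand $\phi(\fj) = 0$, so $J$ has rank at most $r - 1$, and the dimension is at least $n(e + 1)$. This contradicts $n > b$.
\end{proof}

The image of $R_\infty$ in $\End_{S_\infty}(H_\infty)$ contains $S_\infty$ and is finite over it, so it has dimension $d$. By Proposition \ref{prop_Rinfty}, the support of $H_\infty$ is all of $\Spec R_\infty$. By Nakayama's lemma, the support of $H_\emptyset = H_\infty/\fa$ contains $\Spec R_\emptyset$. In particular the point defined by $\rho$ is a system of Hecke eigenvalues on $H(U)_\fm$, so $\rho$ is automorphic. This proves Theorem \ref{thm_RT}.

\section{Deduction of the main theorem}\label{sec_deduction}

It remains to reach the situation of \S \ref{sec_RT} by base change. The reductions follow the pattern of \cite[\S 3.5]{Kis09} and \cite[\S 7]{Tho16}.

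\subsection{Preliminaries}

Let $F$ and $\rho$ be as in Theorem \ref{thm_main}. Call a finite extension $F'/F$ \emph{allowable} if it is totally real, is obtained by a tower of soluble Galois extensions, and is linearly disjoint from the field cut out by $\rb \oplus \overline{\epsilon}$. The hypotheses of Theorem \ref{thm_main} persist over such a field. We use two standard facts.
\begin{itemize}
\item If $F'/F$ is allowable, then a lift of $\rb$ is automorphic of weight 2 if and only if its restriction to $G_{F'}$ is (\cite{Lan80}; see \cite[\S 1]{BGHT11} for the descent).
\item Given finite Galois extensions of $F_v$ for finitely many finite places $v$, there is an allowable extension with these completions \cite[Lemma 4.1.2]{CHT08}. If the local degrees are at most 2, it can be taken quadratic. For this use weak approximation, and ensure disjointness by requiring ramification at one further place.
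\end{itemize}

\begin{lemma}\label{lem_seed}
Let $F$, $\rb$, $\Sigma$ and $\Theta$ satisfy the assumptions listed at the start of \S \ref{sec_forms}. There is an allowable extension $F'/F$ such that, writing $\Sigma'$ and $\Theta'$ for the sets of places above $\Sigma$ and $\Theta$, the number $\# \Sigma'$ is even and $\rb|_{G_{F'}}$ has an automorphic lift of type $(\Sigma', \Theta')$.
\end{lemma}

\begin{proof}
We replace $F$ by allowable extensions several times, each time replacing $\Sigma$ and $\Theta$ by the sets of places above them.

\emph{Type $(\emptyset, \emptyset)$.} The induction of the Teichm\"uller lift of $\overline{\chi}$ is irreducible, totally odd and unramified at all finite places. By automorphic induction it comes from a Hilbert cusp form of parallel weight 1 and level 1. A $p$-stabilization of this form has unit $\mathbf{U}_v$-eigenvalues for $v | p$. By \cite[Theorem 3]{Wil88}, such a form is a specialization of a Hida family of the same tame level. Take a classical member $\pi$ of weight 2 of this family, whose nebentypus has order divisible by so large a power of $p$ that it ramifies at every $v | p$.

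Then $\overline{r_\iota(\pi)} \cong \rb$, and $\pi$ is unramified outside $p$. For $v | p$, the component $\pi_v$ has a unit $\mathbf{U}_v$-eigenvalue and ramified central character. So it is a principal series, and its Weil--Deligne representation has a unit Frobenius eigenvalue. The central character has $p$-power order, since $\det \rb = \overline{\epsilon}^{-1}$. Twisting by a power of this character makes it trivial, without changing $\rb$. After an allowable base change the components above $p$ become unramified, and we have a lift of type $(\emptyset, \emptyset)$.

\emph{Type $(\emptyset, \Theta)$.} Apply Lemma \ref{lem_supercuspidal}, and make an allowable base change after which the components at $\Theta$ are unramified. On an irreducible representation of a Weil group, some power of Frobenius is scalar. So at these places the two Frobenius eigenvalues have the same valuation, which is positive. The lift is therefore non-ordinary there.

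\emph{Type $(\Sigma, \Theta)$.} We use Kisin's tower of quadratic extensions \cite[\S 3.5]{Kis09}. Write $\Sigma = \{v_1, \dots, v_s\}$. Choose allowable quadratic extensions $F = F_0 \subset F_1 \subset \dots \subset F_s$ such that in $F_i/F_{i-1}$ the places above $v_1, \dots, v_i$ split and those above $v_{i+1}, \dots, v_s$ are inert. The set $\Sigma_i$ of places of $F_i$ above $v_1, \dots, v_i$ has even cardinality. Given a lift of type $(\Sigma_{i-1}, \Theta)$ over $F_{i-1}$, apply Lemma \ref{lem_raising} at the unique place above $v_i$, and then base change to $F_i$. This gives a lift of type $(\Sigma_i, \Theta)$. We take $F' = F_s$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may pass to allowable extensions, and twist by characters of finite order. The character $\epsilon \det \rho$ is totally even, and it has finite order because its Hodge--Tate weights are zero. After an allowable extension it is unramified everywhere, and so is locally a square at every place. The obstruction to a global square root lies in $H^2(F, \pm 1) = \mathrm{Br}(F)[2]$ and is locally trivial, so it vanishes. After a twist we may thus assume that $\det \rho = \epsilon^{-1}$.

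After a further allowable extension, $[F : \bbQ]$ is even, $\rho$ is semi-stable at every finite place, and $\rb$ is trivial above $p$ and wherever $\rho$ ramifies. Let $\Sigma$ be the set of places where the monodromy operator of $\rho$ is non-zero, and let $\Theta$ be the set of places of $S_p - \Sigma$ where $\rho$ is non-ordinary. By \S \ref{sec_notation}, $\rho$ is special at $\Sigma$, and the formation of $\Sigma$ and $\Theta$ commutes with extension of $F$. Over the field $F'$ of Lemma \ref{lem_seed}, all the assumptions of \S \ref{sec_RT} hold. By Theorem \ref{thm_RT}, $\rho|_{G_{F'}}$ is automorphic, and hence so is $\rho$.
\end{proof}

\subsection{Application to elliptic curves}

\begin{proof}[Proof of Theorem \ref{thm_curves}]
Let $\rho$ be the representation on the first 5-adic cohomology group of the curve. Its reduction is irreducible over $\bbF_5$ and odd, so it is absolutely irreducible. If it stays absolutely irreducible on $G_{F(\zeta_5)}$, then the curve is modular by \cite[Theorem 3]{FLS15}. Otherwise this restriction is a sum of two characters, by Clifford's theorem. They are different, as otherwise $\rb$ would have cyclic projective image. Theorem \ref{thm_main} now applies with $K = F(\sqrt{5})$.
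\end{proof}

\end{document}
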